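\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ass}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\proof}{{\it Proof.\quad}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}

\begin{document}

\title{\bf The Betti numbers of subspace arrangements with bounded codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how large each graded Betti number of the ideal of a subspace arrangement can be when all the subspaces have codimension at most $r$, up to a factor independent of $r$. In particular, the maximum number of minimal generators of degree $d$ has order $r^{\lfloor (d+1)^2/4\rfloor}$. The case $d=2$ of this problem was solved by Polishchuk and Wang in 2022. We also show that the maximum projective dimension of such an ideal with regularity $d\geq2$ has order $r^{d-1}$.

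\medskip
\noindent {\em AMS classification:} 13D02, 14N20, 05D05

\noindent {\em Key words:} subspace arrangement; graded Betti number; minimal generator; projective dimension; minimal cover
\end{abstract}

\section{Introduction}
Let $V$ be a finite-dimensional vector space over a field $\F$, and let $S=S(V)$ be its symmetric algebra. For a subspace $P$ of $V$, denote by $(P)$ the ideal it generates. The zero set $P^\perp\subseteq V^*$ of this ideal has codimension $\dim P$. A \emph{subspace arrangement} is a non-empty finite family $\cP$ of subspaces of $V$, and its \emph{ideal} is $I(\cP)=\bigcap_{P\in\cP}(P)$. We say that $\cP$ has \emph{codimension at most $r$} if $\dim P\leq r$ for all $P\in\cP$. The \emph{graded Betti numbers} of a finitely generated graded $S$-module $M$ are $\beta_{p,q}(M)=\dim\Tor^S_p(M,\F)_q$. Thus $\beta_{0,d}(M)$ counts the minimal generators of degree $d$. The \emph{projective dimension} $\pd M$ and the \emph{regularity} $\reg M$ are the largest values of $p$ and of $q-p$, respectively, with $\beta_{p,q}(M)\neq0$.

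The best known bound for these invariants is the theorem of Derksen and Sidman \cite{DS}, which says that $\reg I(\cP)\leq|\cP|$. For coordinate arrangements there is an older bound, which depends neither on $|\cP|$ nor on $\dim V$. If each $P$ is spanned by at most $r$ variables, then $\cP$ is a hypergraph with edges of size at most $r$, and the minimal generators of $I(\cP)$ correspond to its minimal covers. The branching argument of Erd\H{o}s and Lov\'asz \cite{EL} shows that there are at most $r^d$ minimal covers of size $d$. This bound is attained by $d$ disjoint edges.

More recently, bounds of this kind have been studied for arbitrary arrangements. They arose in the work of Kazhdan and Polishchuk \cite{KP} on linear subspaces of minimal codimension in a hypersurface. Polishchuk and Wang \cite{PW} proved that the ideal of any arrangement of codimension at most $r$ has at most $r^2$ minimal generators of degree $2$, as in the coordinate case. Caviglia and De Stefani \cite{CD} bounded the graded Betti numbers of prime ideals, and of radical ideals, in terms of the heights of their minimal primes. In their bounds for degree $d$, the exponent of $r$ grows exponentially with $d$. To our knowledge, the correct order for arrangements was not known for any $d\geq3$, nor was it known whether the bound $r^d$ persists.

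Define $b(r,d,p)$ to be the supremum of $\beta_{p,p+d}(I(\cP))$ over all spaces $V$ over $\F$ and all arrangements $\cP$ of codimension at most $r$. In this paper, we find the order of magnitude of $b(r,d,p)$ for all fixed $d$ and $p$. Since $\beta_{p,p+1}(I)=\binom{\dim I_1}{p+1}$ for every proper homogeneous ideal $I$, we have $b(r,1,p)=\binom{r}{p+1}$. So we assume that $d\geq2$. The extremal order comes from the following two constructions, in which $[m]=\{1,2,\ldots,m\}$.

\medskip

\noindent\textbf{Arrangement I.}\quad Let $V=Y_1\oplus\cdots\oplus Y_t$, where each summand has dimension $n$. Denote
$$
\cA_1(t,n)=\{Y_1,\ldots,Y_t\}.
$$

\noindent\textbf{Arrangement II.}\quad Let $j\geq1$ and $t\geq2$, and let $m$ be a positive multiple of $t$. Let $V$ have a basis consisting of variables $x_{l,i}$ and $y_{c,i}$, where $l\in[j]$, $i\in[m]$ and $c=(c_1,\ldots,c_j)\in[m]^j$. For $\nu\in[t-1]$, let $\varepsilon_\nu(i)$ be $1$ if $i\equiv\nu\pmod t$, $-1$ if $i\equiv0\pmod t$, and $0$ otherwise. Denote
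$$
\cA_2(j,t,m)=\{X_l\mid l\in[j]\}\cup\{P_c\mid c\in[m]^j\}\cup\{R_\nu\mid \nu\in[t-1]\},
$$
where $X_l=\langle x_{l,1},\ldots,x_{l,m}\rangle$, $Y_c=\langle y_{c,1},\ldots,y_{c,m}\rangle$ and
\begin{align*}
P_c&=Y_c+\langle x_{l,i}\mid l\in[j],\ i\neq c_l\rangle,\\
R_\nu&=\Big\{\sum_{l,i}a_{l,i}x_{l,i}\ \Big|\ \sum_i\varepsilon_\nu(i)a_{1,i}=0,\ \ \sum_i a_{l,i}=0\text{ for }2\leq l\leq j\Big\}.
\end{align*}

Arrangements I and II have codimension at most $n$ and $(j+1)m$, respectively.

\begin{remark}{\rm
Arrangement II imitates $\cA_1(t,m^{j+1}/t)$, whose codimension is much larger, at the cost of raising all degrees by $j$. For example, if $j=1$ and $t=2$, then the $m^4/4$ cubics $(x_{1,c}+x_{1,c'})y_{c,i}y_{c',i'}$ with $c$ odd and $c'$ even are part of a minimal generating set. So the bound $r^d$ already fails for $d=3$.}
\end{remark}

Our main result shows that, up to a constant factor, no arrangement has larger Betti numbers than these examples.

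\begin{thm}\label{main1}
Let $d\geq2$ and $p\geq0$, and put
$$
e(d,p)=\max_{1\leq a\leq d-1}a(d+p+1-a)=
\begin{cases}
\lfloor (d+p+1)^2/4\rfloor,& p\leq d-2,\\
(d-1)(p+2),& p\geq d-1.
\end{cases}
$$
There are positive constants $C_1$, $C_2$ and $r_0$, depending only on $d$ and $p$, such that over every field and for all $r\geq r_0$,
$$
C_1r^{e(d,p)}\leq b(r,d,p)\leq C_2r^{e(d,p)}.
$$
\end{thm}

Taking $p=0$, we see that the maximum numbers of minimal generators in degrees $2,3,4,5,6,\ldots$ have orders $r^2,r^4,r^6,r^9,r^{12},\ldots$. For $d=2$ this recovers the order of the bound in \cite[Theorem B]{PW}. We do not determine the optimal constants. The same method gives the following bound on the projective dimension.

\begin{thm}\label{main2}
Let $d\geq2$ and $r\geq1$. Then the following hold over every field.
\begin{itemize}
\item[{\rm(i)}] If $\cP$ has codimension at most $r$ and $\reg I(\cP)\leq d$, then
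$$
\pd S/I(\cP)\leq r\binom{r+d-2}{d-2}+r.
$$
\item[{\rm(ii)}] For all sufficiently large $r$, some arrangement $\cP$ of codimension at most $r$ has $\reg I(\cP)=d$ and $\pd S/I(\cP)\geq Cr^{d-1}$, where $C>0$ depends only on $d$.
\end{itemize}
\end{thm}

In Section 2 we show that every arrangement is well approximated in low degrees by small subarrangements, and we estimate the Betti numbers of Arrangements I and II. Section 3 bounds the increase in the Betti numbers when new variables are adjoined. The two theorems are deduced in Section 4.

\section{Subspace arrangements with codimension at most $r$}
We begin with some notation and standard facts. Constants implied by $O(\cdot)$ and $\Omega(\cdot)$ depend only on $d$ and $p$. The space $\Tor_p^S(M,\F)_{p+d}$ is the homology of the Koszul complex
$$
\textstyle\bigwedge^{p+1}V\otimes M_{d-1}\longrightarrow\bigwedge^{p}V\otimes M_{d}\longrightarrow\bigwedge^{p-1}V\otimes M_{d+1}.
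$$
Hence
\begin{align}\label{trivial}
\beta_{p,p+d}(M)\leq\binom{\dim V}{p}\dim M_d.
\end{align}
The only non-zero Betti numbers of an ideal $(P)$ are among $\beta_{p,p+1}((P))=\binom{\dim P}{p+1}$.

For an ideal $I$ of $S$ and a subspace $W$ of $V$, write $I[W]=I\cap S(W)$. Its Betti numbers are always taken over $S(W)$. Since $S(W/(P\cap W))$ embeds in $S(V/P)$, the ideal $(P)[W]$ is generated by $P\cap W$.

Extending the field or adjoining variables does not change the Betti numbers of $I(\cP)$. So for the upper bounds we may work in the following setting.

\begin{ass}\label{ass1}
Let $r\geq1$ and $d\geq2$, let $\F$ be algebraically closed, and let $\dim V\geq2r$. Let $\cP$ be an arrangement of codimension at most $r$, and put $I=I(\cP)$. For a subspace $A$ of $S_i$, a member $P$ of $\cP$ and $1\leq n\leq r$, define
$$
\rho_n(A,P)=\max\left\{\dim A|_L\ \middle|\ L\subseteq P^\perp,\ \dim L=n\right\},
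$$
where $A|_L$ is the space of restrictions to $L$ of the forms in $A$.
\end{ass}

The first lemma is an analogue of the skew two families theorem \cite{Frankl}. We prove it by the general position method of Lov\'asz \cite{Lovasz}.

\begin{lemma}\label{skew}
Let $r$ and $\cP$ be as in Assumption~\ref{ass1}, and let $1\leq n\leq r$. Suppose that $P_1,\ldots,P_K\in\cP$, and that $A_1,\ldots,A_K$ are subspaces of $S_i$ with $A_b\subseteq(P_a)$ whenever $a<b$. Then
$$
\sum_{a=1}^K\rho_n(A_a,P_a)\leq\binom{r+n+i-1}{i}.
$$
\end{lemma}
\proof Write $\rho_a=\rho_n(A_a,P_a)$. For each $a$, consider the $(r+n)$-dimensional subspaces $U$ of $V^*$ such that
\begin{align}\label{general}
U+P_a^\perp=V^*\quad\text{and}\quad\dim A_a|_{U\cap P_a^\perp}\geq\rho_a.
\end{align}
The first condition is open in the Grassmannian. Where it holds, $U\mapsto U\cap P_a^\perp$ is a morphism, so the second condition is open as well. Both hold if $U$ contains a complement of $P_a^\perp$ and a subspace $L$ attaining $\rho_a$. Such a $U$ exists because $\dim P_a\leq r$. As the Grassmannian is irreducible, some $U$ satisfies (\ref{general}) for all $a$.

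Choose $\rho_a$ forms in each $A_a$ whose restrictions to $U\cap P_a^\perp$ are linearly independent. Suppose that a non-trivial linear combination of all the chosen forms vanishes on $U$, and let $a$ be the least index occurring in it. The forms with larger indices vanish on $P_a^\perp$, so restricting to $U\cap P_a^\perp$ gives a contradiction. Hence $\sum_a\rho_a\leq\dim S(U^*)_i$, which is the required bound. \qed

Next we show that $\rho_r(A,P)$, when it is small, controls the restriction of $A$ to the whole of $P^\perp$. We use Green's hyperplane restriction theorem (\cite{Green}; see also \cite[Theorem 4.2.12]{BH}) in the following form. Let $A$ be a space of forms of degree $i\geq1$ in $z_1,\ldots,z_v$ over an infinite field. Let $\cL$ be the \emph{lex segment} of the same size, that is, the set of the $\dim A$ largest monomials of degree $i$ in the lexicographic order with $z_1>\cdots>z_v$. Then the restriction of $A$ to a general hyperplane has dimension at least $|\cL\cap\F[z_1,\ldots,z_{v-1}]|$.

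\begin{lemma}\label{restrict}
Let $r$ and $\cP$ be as in Assumption~\ref{ass1}. Let $0\leq u<i$ and $w\geq r$, let $W\subseteq V$ have dimension at most $w$, and let $A$ be a subspace of $S(W)_i$. If $P\in\cP$ and $\rho_r(A,P)<\binom{r+u}{u+1}$, then
$$
\dim A/(A\cap(P))\leq 2^i\lceil w/r\rceil^u\rho_r(A,P).
$$
\end{lemma}
\proof Choose a subspace $\overline W$ of $V/P$ which contains the image of $W$ and has dimension $v$ with $r\leq v\leq w$. Then $\overline A=A/(A\cap(P))$ is a subspace of $S(\overline W)_i$. Let $\cL$ be the lex segment of size $\dim\overline A$ in $z_1,\ldots,z_v$, and put $\cL_0=\cL\cap\F[z_1,\ldots,z_r]$. The monomials of a lex segment which avoid the last variable again form a lex segment. So, applying Green's theorem $v-r$ times, we get a surjection $\overline W\to\F^r$ under which the image of $\overline A$ has dimension at least $|\cL_0|$. Extend it to $V/P$. The extension is the restriction map to an $r$-dimensional subspace of $P^\perp$, and therefore
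$$
|\cL_0|\leq\rho_r(A,P)<\binom{r+u}{u+1}.
$$

Note that $\cL$ is closed under lowering the index of a factor. If $z_1^{i-u-1}z_r^{u+1}$ were in $\cL$, then $\cL_0$ would contain the product of $z_1^{i-u-1}$ with each of the $\binom{r+u}{u+1}$ monomials of degree $u+1$ in $z_1,\ldots,z_r$, which is impossible. It follows that every monomial $z_{b_1}\cdots z_{b_i}\in\cL$ with $b_1\leq\cdots\leq b_i$ has $b_{i-u}<r$.

Put $q=\lceil w/r\rceil$. Replacing each of the last $u$ indices $b$ by $\lceil b/q\rceil$ defines a map from $\cL$ to $\cL_0$. A preimage of a given monomial is determined by the choice of the $u$ replaced factors and of their original indices. So each fibre has size at most $2^iq^u$, and $|\cL|\leq2^iq^u|\cL_0|$. \qed

\begin{lemma}\label{approx}
Let $r$, $d$, $\cP$ and $I$ be as in Assumption~\ref{ass1}, and let $0\leq j\leq d-2$. Then the following hold.
\begin{itemize}
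\item[{\rm(i)}] Some non-empty subfamily of $\cP$ with at most $\binom{r+j}{j}$ members has an ideal which agrees with $I$ in all degrees at most $j$.
\item[{\rm(ii)}] There is a non-empty subfamily $\cQ_j$ of $\cP$ with $|\cQ_j|=O(r^j)$ such that $J=I(\cQ_j)$ agrees with $I$ in all degrees at most $j$, and
\begin{align}\label{defect}
\dim\big(J[W]/I[W]\big)_i=O\big(r^{j+1}w^{i-j-1}\big)
\end{align}
whenever $j<i\leq d$, $w\geq r$ and $\dim W\leq w$.
\end{itemize}
\end{lemma}
\proof (i)\quad Put $A_1=S_j$. As long as $A_a\neq I_j$, choose $P_a\in\cP$ with $A_a\nsubseteq(P_a)$, and put $A_{a+1}=A_a\cap(P_a)$. At least one step is taken, since $I_j\neq S_j$. Each step has $\rho_1(A_a,P_a)\geq1$, so there are at most $\binom{r+j}{j}$ steps by Lemma~\ref{skew}. The ideal $J$ of the chosen subspaces satisfies $J_j=I_j$. Now let $f\in J_i$ with $i<j$, and let $P\in\cP$. For $x\in V\setminus P$ we have $x^{j-i}f\in J_j\subseteq(P)$, and so $f\in(P)$. Hence $J_i=I_i$.

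\medskip

(ii)\quad Fix $i$ with $j<i\leq d$. Put $u=i-j-1$ and
$$
\theta_i=\binom{r+u}{u+1}\geq\frac{r^{i-j}}{(i-j)!}.
$$
Start with $A_1=S_i$. As long as some $P_a\in\cP$ has $\rho_r(A_a,P_a)\geq\theta_i$, choose one and put $A_{a+1}=A_a\cap(P_a)$. By Lemma~\ref{skew}, this stops after at most $(2r)^i/\theta_i=O(r^j)$ steps.

Let $\cQ_j$ consist of the subspaces chosen in this way for all $i$, together with those from (i). Then $|\cQ_j|=O(r^j)$, the ideal $J=I(\cQ_j)$ agrees with $I$ in degrees at most $j$, and
\begin{align}\label{light}
\rho_r(J_i,P)<\theta_i\qquad\text{for all }P\in\cP\text{ and }j<i\leq d.
\end{align}

To prove (\ref{defect}), list all the members of $\cP$ as $P_1,\ldots,P_K$. Put $B_1=J[W]_i$ and $B_{a+1}=B_a\cap(P_a)$, so that $B_{K+1}=I[W]_i$. Since $B_a\subseteq J_i$, inequality (\ref{light}) allows us to apply Lemma~\ref{restrict} to $B_a$ and $P_a$. Using Lemma~\ref{skew} once more, we obtain
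$$
\dim B_1/B_{K+1}=\sum_{a=1}^K\dim B_a/B_{a+1}\leq2^i\lceil w/r\rceil^u\sum_{a=1}^K\rho_r(B_a,P_a)\leq2^i\lceil w/r\rceil^u(2r)^i.
$$
The right-hand side is $O(r^{i-u}w^u)$, which gives (\ref{defect}). \qed

We turn to the Betti numbers of Arrangements I and II. In the next two lemmas the field is arbitrary.

\begin{lemma}\label{ex1}
The ideal $I=I(\cA_1(t,n))$ has regularity $t$, and $\beta_{p,p+t}(I)\geq n^{t-1}\binom{n}{p+1}$ for all $p\geq0$.
\end{lemma}
\proof The ideal $I$ is the tensor product over $\F$ of the homogeneous maximal ideals of $S(Y_1),\ldots,S(Y_t)$. The tensor product of their minimal free resolutions is a minimal free resolution of $I$. So $\beta_{p,q}(I)=0$ unless $q=p+t$, and
$$
\beta_{p,p+t}(I)=\sum_{p_1+\cdots+p_t=p}\ \prod_{\nu=1}^t\binom{n}{p_\nu+1},
$$
where the $p_\nu$ are non-negative. The term with $p_1=p$ gives the bound. \qed

\begin{lemma}\label{ex2}
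Let $I=I(\cA_2(j,t,m))$ and $n=m^{j+1}/t$. Then the following hold.
\begin{itemize}
\item[{\rm(i)}] $\beta_{p,p+j+t}(I)\geq n^{t-1}\binom{n}{p+1}$ for all $p\geq0$.
\item[{\rm(ii)}] If $t=2$, then $\reg I=j+2$.
\end{itemize}
\end{lemma}
\proof Put $Y=\bigoplus_cY_c$, $T=S(Y)$ and $x_c=x_{1,c_1}\cdots x_{j,c_j}$. We identify $S/(R_\nu)$ with $T[\xi_1,\ldots,\xi_j]$ by sending $x_{1,i}$ to $\varepsilon_\nu(i)\xi_1$, and $x_{l,i}$ to $\xi_l$ for $l\geq2$.

\medskip

(i)\quad The ideal $I$ is homogeneous with respect to the degree in each of $X_1,\ldots,X_j$. Let $M$ be its component of multidegree $(1,\ldots,1)$, regarded as a $T$-module graded by the degree in $Y$. Since $I\subseteq(X_l)$ for every $l$, each component of $I$ whose multidegree has a zero entry vanishes. So the part of the Koszul complex $\bigwedge V\otimes I$ in multidegree $(1,\ldots,1)$ is $\bigwedge Y\otimes M$, and
\begin{align}\label{reduce}
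\beta_{p,p+j+t}(I)\geq\dim\Tor_p^T(M,\F)_{p+t}.
\end{align}

Consider $f=\sum_cx_cq_c$ with $q_c\in T$. For $\nu\in[t]$, let $\sigma_\nu$ be the sum of the $q_c$ with $c_1\equiv\nu\pmod t$. Then $f\in(P_c)$ if and only if $q_c\in Y_cT$, and $f\in(R_\nu)$ if and only if $\sigma_\nu=\sigma_t$. Let $Y^{(\nu)}$ be the sum of the $Y_c$ with $c_1\equiv\nu\pmod t$. It has dimension $n$. Define $E_\nu$ by the exact sequence
$$
0\longrightarrow E_\nu\longrightarrow\bigoplus_{c_1\equiv\nu}Y_cT\longrightarrow Y^{(\nu)}T\longrightarrow0,
$$
where the surjection is summation. Sending $f\in M$ to the common value of $\sigma_1,\ldots,\sigma_t$ gives a second exact sequence
$$
0\longrightarrow\bigoplus_{\nu=1}^tE_\nu\longrightarrow M\longrightarrow H\longrightarrow0,\qquad H=\bigcap_{\nu=1}^tY^{(\nu)}T.
$$
Since $t\geq2$, both $\Tor_p^T(Y^{(\nu)}T,\F)$ and $\Tor^T_{p-1}(Y_cT,\F)$ vanish in degree $p+t$. The first sequence therefore gives $\Tor^T_{p-1}(E_\nu,\F)_{p+t}=0$. By the second sequence, $\Tor_p^T(M,\F)_{p+t}$ maps onto $\Tor_p^T(H,\F)_{p+t}$. As $H$ is the ideal of $\cA_1(t,n)$, part (i) follows from (\ref{reduce}) and Lemma~\ref{ex1}.

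\medskip

(ii)\quad We use the inequality $\reg M'\leq\max\{\reg M'',\reg(M''/M')+1\}$ for graded modules $M'\subseteq M''$. The ideal $B=\bigcap_l(X_l)$ is generated by the monomials $x_c$, and it has regularity $j$ by Lemma~\ref{ex1}. Put $B'=B\cap\bigcap_c(P_c)$. Since $x_c\in(P_{c'})$ precisely when $c\neq c'$, we have
$$
B'=\sum_cx_c(P_c)\qquad\text{and}\qquad B/B'\cong\bigoplus_c\big(S/(P_c)\big)(-j).
$$
Hence $\reg B'\leq j+1$.

Now $I=B'\cap(R_1)$, so $B'/I$ is the image of $B'$ in $T[\xi_1,\ldots,\xi_j]$. As $m\geq2$ and $\varepsilon_1(i)=\pm1$ for every $i$, this image is $\xi_1\cdots\xi_j$ times the homogeneous maximal ideal. Its regularity is $j+1$, both over $S/(R_1)$ and over $S$. Thus $\reg I\leq j+2$, and equality holds by (i). \qed

\section{Upper bounds for Betti numbers}
If all members of an arrangement lie in a subspace $W$, then its ideal is generated in $S(W)$. Kazhdan and Polishchuk \cite[Lemma 3.2]{KP} used this to reduce the number of variables. Here $W$ contains only a subarrangement, and we bound the contribution of the variables outside $W$.

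\begin{ass}\label{ass2}
Let $r$, $d$, $\cP$ and $I$ be as in Assumption~\ref{ass1}. Let $W'=W\oplus Y$ be a subspace of $V$, with $w=\dim W$ and $w'=\dim W'$. Let $\cQ$ be a non-empty subfamily of $\cP$ whose members lie in $W$. Define
$$
J=I(\cQ)\qquad\text{and}\qquad D=J[W]/I[W].
$$
\end{ass}

The ring $S(W')=S(Y)\otimes S(W)$ is bigraded. The \emph{top component} of a non-zero form is its non-zero component of largest degree in $Y$. Let $I^*$ be the bigraded ideal spanned by the top components of the forms in $I[W']$. This is the initial ideal of $I[W']$ with respect to a weight. Since $J[W']=S(Y)\otimes J[W]$, we have
$$
S(Y)\otimes I[W]\subseteq I^*\subseteq S(Y)\otimes J[W].
$$
So $N=I^*/(S(Y)\otimes I[W])$ is a bigraded submodule of $S(Y)\otimes D$. Write $N_{t,i}$ for its component in $S(Y)_t\otimes D_i$. A form whose top component has degree $0$ in $Y$ lies in $S(W)$, and therefore $N_{0,i}=0$.

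Graded Betti numbers do not decrease on passing to an initial ideal with respect to a weight \cite[Theorem 3.3.1]{HH}. Moreover, $S(Y)\otimes I[W]$ has the same Betti numbers as $I[W]$. Hence
\begin{align}\label{step}
\beta_{p,p+d}(I[W'])\leq\beta_{p,p+d}(I^*)\leq\beta_{p,p+d}(I[W])+\beta_{p,p+d}(N),
\end{align}
where the Betti numbers of $I^*$ and $N$ are taken over $S(W')$.

For $P\in\cP$, let $P^Y$ be the image of $P\cap W'$ under the projection onto $Y$ along $W$. Note that $\dim P^Y\leq r$. The next lemma is a linear version of the branching step for covers in \cite{EL}: if a form in $S(W)$ does not belong to $(P)$, then its coefficient must use one of the at most $r$ new variables supplied by $P$.

\begin{lemma}\label{branch}
Under Assumption~\ref{ass2}, let $t\geq1$, let $G$ be a finite-dimensional vector space, and let $Z$ be a subspace of $G\otimes S(Y)_t$. Then
$$
\dim\big((Z\otimes D_i)\cap(G\otimes N_{t,i})\big)\leq\dim D_i\cdot\max_{P\in\cP}\dim\big(Z\cap(G\otimes P^YS(Y)_{t-1})\big).
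$$
\end{lemma}
\proof We first claim that, for each $P\in\cP$, the ideal $I^*$ lies in the ideal of $S(W')$ generated by $P^Y\oplus(P\cap W)$. Choose a linear map $\phi:Y\to W$ such that $y+\phi(y)\in P$ for every $y\in P^Y$. Consider the automorphism of $S(W')$ which fixes $W$ and sends each $y\in Y$ to $y+\phi(y)$. It does not change the top component of any form, and it maps $P^Y\oplus(P\cap W)$ onto $P\cap W'$. So each form in $(P)[W']$ has the same top component as a form in the bigraded ideal generated by $P^Y\oplus(P\cap W)$. This proves the claim.

List the members of $\cP$ as $P_1,\ldots,P_K$, and let $\pi_a:D_i\to S(W)/(P_a)[W]$ be the natural map. Put $D^1=D_i$ and $D^{a+1}=D^a\cap\ker\pi_a$. Then $D^{K+1}=0$, and $\pi_a$ is injective on $D^a/D^{a+1}$.

Let $z\in(Z\otimes D^a)\cap(G\otimes N_{t,i})$. By the claim, $z$ maps to zero in
$$
G\otimes\big(S(Y)/P_a^YS(Y)\big)\otimes\big(S(W)/(P_a)[W]\big).
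$$
Hence the image of $z$ in $Z\otimes(D^a/D^{a+1})$ belongs to
$$
\big(Z\cap(G\otimes P_a^YS(Y)_{t-1})\big)\otimes(D^a/D^{a+1}).
$$
This image is zero exactly when $z\in Z\otimes D^{a+1}$. Summing the dimensions of these spaces over $a$ gives the result. \qed

\begin{lemma}\label{upper}
Under Assumption~\ref{ass2}, put $\Delta=\beta_{p,p+d}(I[W'])-\beta_{p,p+d}(I[W])$. Then the following hold.
\begin{itemize}
\item[{\rm(i)}] $\Delta\leq r\sum_{t=1}^d(w')^{p+t-1}\dim D_{d-t}$.
\item[{\rm(ii)}] If $D_i=0$ for all $i\leq d-2$, then $\Delta\leq\binom{w+r}{p+1}\dim D_{d-1}$.
\end{itemize}
\end{lemma}
\proof By (\ref{step}), it is enough to bound $\beta_{p,p+d}(N)$.

\medskip

(i)\quad Lemma~\ref{branch} with $G=\F$ and $Z=S(Y)_t$ gives $\dim N_{t,i}\leq r(w')^{t-1}\dim D_i$. Since $N_d=\bigoplus_{t=1}^dN_{t,d-t}$, the bound follows from (\ref{trivial}).

\medskip

(ii)\quad In this case $N_d=N_{1,d-1}$. We bound the dimension of the space of Koszul cycles in $\bigwedge^pW'\otimes N_d$. Write such a cycle as $z=z_0+\cdots+z_p$, where
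$$
\textstyle z_s\in\bigwedge^{p-s}W\otimes\bigwedge^sY\otimes N_{1,d-1}.
$$
Let $Z_s$ be the kernel of the Koszul map $\partial_s:\bigwedge^sY\otimes Y\to\bigwedge^{s-1}Y\otimes S(Y)_2$, with $Z_0=Y$. Up to sign, the component of the boundary of $z$ in $\bigwedge^{p-s}W\otimes\bigwedge^{s-1}Y\otimes N_{2,d-1}$ is $(1\otimes\partial_s\otimes1)z_s$. This component vanishes, so
$$
\textstyle z_s\in\bigwedge^{p-s}W\otimes\big((Z_s\otimes D_{d-1})\cap(\bigwedge^sY\otimes N_{1,d-1})\big).
$$
For each $P\in\cP$, the space $Z_s\cap(\bigwedge^sY\otimes P^Y)$ is $\Tor_s^{S(Y)}(P^YS(Y),\F)_{s+1}$. Its dimension is $\binom{\dim P^Y}{s+1}\leq\binom{r}{s+1}$. By Lemma~\ref{branch} with $t=1$, $G=\bigwedge^sY$ and $Z=Z_s$, we conclude that
$$
\beta_{p,p+d}(N)\leq\sum_{s=0}^p\binom{w}{p-s}\binom{r}{s+1}\dim D_{d-1}\leq\binom{w+r}{p+1}\dim D_{d-1}.
$$
This proves (ii). \qed

\section{The proofs of Theorems~\ref{main1} and \ref{main2}}
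\noindent{\it Proof of Theorem~\ref{main1}.}\quad For the upper bound, let $\cP$ and $I$ be as in Assumption~\ref{ass1}. Take the subfamilies $\cQ_0,\ldots,\cQ_{d-2}$ from Lemma~\ref{approx} (ii), and let $W_j$ be the sum of all members of $\cQ_0\cup\cdots\cup\cQ_j$. Then
$$
W_0\subseteq W_1\subseteq\cdots\subseteq W_{d-2}\subseteq V\qquad\text{and}\qquad\dim W_j=O(r^{j+1}).
$$
Write $\gamma_j=\beta_{p,p+d}(I[W_j])$. By (\ref{trivial}),
\begin{align}\label{first}
\gamma_0=O(r^{d+p}).
\end{align}

Suppose that $1\leq j\leq d-2$. In Assumption~\ref{ass2}, take $W=W_{j-1}$, $W'=W_j$ and $\cQ=\cQ_{j-1}$. By Lemma~\ref{approx} (ii), we have $D_i=0$ for $i<j$, and $\dim D_i=O(r^{j(i-j+1)})$ for $j\leq i\leq d$. So only the terms with $t\leq d-j$ contribute to the bound in Lemma~\ref{upper} (i). The exponent of $r$ in such a term is at most
$$
1+(j+1)(p+t-1)+j(d-t-j+1)=(j+1)p+j(d-j)+t\leq(j+1)(d+p-j).
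$$
Hence
\begin{align}\label{middle}
\gamma_j\leq\gamma_{j-1}+O\big(r^{(j+1)(d+p-j)}\big).
\end{align}

Finally, take $W=W_{d-2}$, $W'=V$ and $\cQ=\cQ_{d-2}$. Lemma~\ref{approx} (ii) gives $D_i=0$ for $i\leq d-2$, and $\dim D_{d-1}=O(r^{d-1})$. Since $w+r=O(r^{d-1})$, Lemma~\ref{upper} (ii) yields
\begin{align}\label{last}
\beta_{p,p+d}(I)\leq\gamma_{d-2}+O\big(r^{(d-1)(p+2)}\big).
\end{align}
The exponents in (\ref{first}), (\ref{middle}) and (\ref{last}) are the values of $a(d+p+1-a)$ at $a=1$, $a=j+1$ and $a=d-1$, respectively. Adding these inequalities, we get $\beta_{p,p+d}(I)=O(r^{e(d,p)})$.

For the lower bound, let the field be arbitrary and let $r$ be large. Choose $a\in[d-1]$ with $e(d,p)=a(d+p+1-a)$, and put $t=d-a+1$. Note that $t\geq2$.

\medskip
\noindent\textbf{Case 1.}\quad $a=1$.
\medskip

Take $\cP=\cA_1(d,r)$. By Lemma~\ref{ex1}, we have $\beta_{p,p+d}(I(\cP))\geq r^{d-1}\binom{r}{p+1}=\Omega(r^{d+p})$.

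\medskip
\noindent\textbf{Case 2.}\quad $2\leq a\leq d-1$.
\medskip

Put $m=t\lfloor r/(at)\rfloor$ and take $\cP=\cA_2(a-1,t,m)$. Its codimension is at most $am\leq r$, and $n=m^a/t=\Omega(r^a)$. By Lemma~\ref{ex2} (i),
$$
\beta_{p,p+d}(I(\cP))\geq n^{t-1}\binom{n}{p+1}=\Omega\big(r^{a(t+p)}\big).
$$

In both cases the exponent equals $e(d,p)$, and the proof is complete. \qed

\noindent{\it Proof of Theorem~\ref{main2}.}\quad (i)\quad Let $\cP$ and $I$ be as in Assumption~\ref{ass1}, and let $p\geq r\binom{r+d-2}{d-2}+r$. Let $\cQ$ be the subfamily from Lemma~\ref{approx} (i) with $j=d-2$, let $W$ be the sum of its members, and take $W'=V$. Then $D_i=0$ for $i\leq d-2$, and $p\geq w+r$. So $\beta_{p,p+d}(I[W])=0$ by (\ref{trivial}), and Lemma~\ref{upper} (ii) gives $\beta_{p,p+d}(I)=0$.

The same argument with $d$ replaced by $d'$ shows that $\beta_{p,p+d'}(I)=0$ for $2\leq d'\leq d$. Also $\beta_{p,p+1}(I)\leq\binom{r}{p+1}=0$. Since $\reg I\leq d$, we get $\Tor_p^S(I,\F)=0$. Hence $\pd S/I\leq r\binom{r+d-2}{d-2}+r$.

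\medskip

(ii)\quad If $d=2$, take $\cP=\cA_1(2,r)$ and $n=r$. If $d\geq3$, take $\cP=\cA_2(d-2,2,m)$ with $m=2\lfloor r/(2d-2)\rfloor$, and $n=m^{d-1}/2$. In both cases the codimension is at most $r$. Lemmas~\ref{ex1} and \ref{ex2} show that $\reg I(\cP)=d$ and $\beta_{n-1,n-1+d}(I(\cP))\neq0$. Therefore $\pd S/I(\cP)\geq n\geq Cr^{d-1}$ for all large $r$, where $C>0$ depends only on $d$. \qed

\end{document}
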